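\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\let\Re\relax\DeclareMathOperator{\Re}{Re}
\let\Im\relax\DeclareMathOperator{\Im}{Im}

\begin{document}

\title{Decay rates for damped waves on the torus:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Anantharaman and L\'eautaud proved that damped waves on the two-dimensional torus decay at rate $t^{-1/(1+8\eps)}$ if the damping is smooth and satisfies $|\nabla b|\le Cb^{1-\eps}$ with $\eps$ small. We give a short proof of this theorem. The resolvent estimate is obtained from Fourier series, one application of Green's formula to two translates of a quasimode, and Cramer's rule. No microlocal analysis is used.

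The proof gives the better rate $t^{-1+\eps}$, for every $\eps<1/4$, and it does not require $b$ to be smooth or even continuous.

The same identity yields the rate $t^{-1+N\eps}$ on tori of any dimension, where $N$ depends only on an open set on which $b$ is bounded below.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\part{Damped waves on flat tori}

\section{Decay of energy: earlier results}

Let $\T^d=(\R/2\pi\Z)^d$ carry the flat metric and the normalized Lebesgue measure. We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2(\T^d)$, the latter being linear in its first argument. For a bounded function $b\ge0$, consider the equation
\begin{equation}\label{eq:wave}
\partial_t^2u-\Delta u+b\,\partial_tu=0,\qquad (u,\partial_tu)|_{t=0}=(u_0,u_1),
\end{equation}
and its energy $E(u,t)=\frac12(\|\nabla u(t)\|^2+\|\partial_tu(t)\|^2)$.

When $b$ is continuous and every geodesic enters $\{b>0\}$, the energy decays exponentially \cite{RT74,BLR92}. Otherwise one looks for slower rates, valid for more regular data. These are governed by the operator
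\[
P(is)=-\Delta-s^2+isb:\ H^2(\T^d)\to L^2(\T^d),\qquad s\in\R .
\]
Namely, a bound $\|P(is)^{-1}\|_{L^2\to L^2}=O(|s|^\delta)$ gives decay of $E^{1/2}$ at rate $t^{-1/(1+\delta)}$.

\medskip
On $\T^2$, Anantharaman and L\'eautaud \cite{AL12,AL14} showed that $\delta=1$ is admissible as soon as $b$ is bounded below on some open set, and that no $\delta<0$ is admissible if a geodesic avoids the support of $b$. Their main theorem \cite[Theorem 2.6]{AL12} nearly closes this gap for dampings that vanish flatly. It states that there is $\eps_0>0$ with the following property: if $b\not\equiv0$, $\sqrt b\in C^\infty(\T^2)$ and
\begin{equation}\label{eq:grad}
|\nabla b|\le C_\eps\, b^{1-\eps}\qquad\text{for some }\eps\in(0,\eps_0),
\end{equation}
then $\delta=8\eps$ is admissible. They obtain $\eps_0=1/76$. In the published version \cite{AL14}, the hypotheses are $b\in W^{8,\infty}$ and $\eps<1/29$, and the conclusion is $\delta=4\eps$. The case of a damping invariant in one direction goes back to Burq and Hitrik \cite{BH07}.

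The proof in \cite{AL12,AL14} relies on the two-microlocal semiclassical measures of \cite{Mac10,AM14}. It also needs, for each periodic direction, a frequency-dependent cutoff function adapted to $b$, whose construction is specific to dimension two.

\medskip
A second approach is due to Sun \cite{Sun23}, under an additional bound on $\nabla^2b$. It combines semiclassical measures, a positive commutator estimate, a normal form that replaces $b$ by its averages along closed geodesics, and a one-dimensional resolvent estimate. It was developed further in \cite{Kle25,DKP25}. In particular, Kleinhenz \cite{Kle25} obtains $\delta=\eps/(1+\eps)$ for $\eps\le1/4$ when, in addition to \eqref{eq:grad}, $b\in W^{9,\infty}$ and $|\nabla^2b|\le Cb^{1/2}$. At the other end of the regularity scale, Deng \cite{Den26} proves $\|P(is)^{-1}\|=o(|s|)$ for every bounded nonzero $b\ge0$ on $\T^2$, by Fourier series.

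\medskip
The proof given here rests on the following observation. The term $sbu$ in the equation of a quasimode $u$ is not known to be small in $L^2$. It is small, however, when paired with a \emph{short translate} of $u$, because such a translation hardly changes $b$. Short translations already detect every nonzero integer frequency, at the cost of a power of their length. There is then no need to conjugate $P(is)$ or to commute a cutoff with it.

\section{Main results}

\begin{definition}
Equation \eqref{eq:wave} is \emph{stable at rate} $t^{-\alpha}$ if there is $C>0$ such that
\[
E(u,t)^{1/2}\le Ct^{-\alpha}\big(\|\nabla u_1\|+\|\Delta u_0-bu_1\|\big)
\]
for all $(u_0,u_1)\in H^2\times H^1$ and all $t>0$.
\end{definition}

This is the notion of stability used in \cite{AL12}. Throughout, $b:\T^d\to[0,\infty)$ is measurable and not identically zero, and $0<\eps<1$. Our only further assumption is that, for some $K>0$,
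\begin{equation}\label{eq:H}
b(x+z)\le K\big(b(x)+|z|^{1/\eps}\big)\qquad\text{for all }x\in\T^d,\ z\in\R^d .
\end{equation}
Such a function is bounded. It is also bounded below by a positive constant on some ball $\omega$, since $b(x)\ge K^{-1}b(x_0)-|x-x_0|^{1/\eps}$.

Every $b\in C^1$ satisfying \eqref{eq:grad} satisfies \eqref{eq:H}. Indeed, $|\nabla(b+\eta)^\eps|\le\eps C_\eps$ for all $\eta>0$. Letting $\eta\to0$ gives $b(x+z)^\eps\le b(x)^\eps+\eps C_\eps|z|$, and we raise this inequality to the power $1/\eps$.

\subsection{The two-dimensional torus}

\begin{theorem}\label{th:2d}
Let $0<\eps<1/4$, and let $b$ satisfy \eqref{eq:H} on $\T^2$. Set $\delta=\eps/(1-\eps)$. There are $C,s_0>0$ such that, for all real $s$ with $|s|\ge s_0$, the operator $P(is)$ is invertible and
\begin{equation}\label{eq:res}
\|P(is)^{-1}\|_{L^2\to L^2}\le C|s|^\delta .
\end{equation}
Equation \eqref{eq:wave} is stable at rate $t^{-1/(1+\delta)}=t^{-1+\eps}$.
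\end{theorem}

Since $\eps/(1-\eps)<4\eps$, this contains the theorem of Anantharaman and L\'eautaud in both of its versions, with $\eps_0=1/4$. Condition \eqref{eq:H} is preserved when $b$ is multiplied by a measurable function bounded above and below by positive constants, so $b$ may be discontinuous.

The exponent is optimal to first order in $\eps$: for $b=(|x_1|-\sigma)_+^{1/\eps}$, the best exponent is $\eps/(1+2\eps)$ \cite{Kle19,DK20}. We do not recover the slightly better exponent that \cite{Kle25} obtains under stronger hypotheses.

\subsection{Tori of any dimension}

The next statement addresses the fifth question in \cite[Section 2.3]{AL12}, which asks for an analogue of the main theorem in dimension $d\ge3$. It is not used in the proof of Theorem~\ref{th:2d}.

\begin{theorem}\label{th:d}
Let $\omega\subset\T^d$ be open and nonempty. There is an integer $N\ge1$, depending only on $\omega$, with the following property. If $0<\eps<1/(N+1)$, $b$ satisfies \eqref{eq:H} and $\inf_\omega b>0$, then \eqref{eq:res} holds for large $|s|$ with $\delta=N\eps/(1-N\eps)$, and \eqref{eq:wave} is stable at rate $t^{-1+N\eps}$.
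\end{theorem}

In particular, a $C^1$ damping that satisfies \eqref{eq:grad} for every $\eps>0$ gives the rate $t^{-1+\eta}$ for every $\eta>0$, in any dimension.

\medskip
Both theorems are deduced from the following standard criterion.

\begin{proposition}\label{prop:crit}
Let $b\in L^\infty(\T^d)$ be nonnegative, and bounded below by a positive constant on a nonempty open set. Let $\delta>0$. Suppose that there are no sequences $s_n\to+\infty$ and $u_n\in H^2(\T^d)$ such that
\begin{equation}\label{eq:qm}
\|u_n\|=1,\qquad \|P(is_n)u_n\|=o(s_n^{-\delta}).
\end{equation}
Then \eqref{eq:res} holds for large $|s|$, and \eqref{eq:wave} is stable at rate $t^{-1/(1+\delta)}$.
\end{proposition}

\subsection{Origin of the ideas, and remaining questions}

Arguing by contradiction on a sequence of quasimodes is the strategy of \cite{Leb96,AL12}, and the separate treatment of each rational direction is common to \cite{Mac10,AM14,AL12,Sun23}. The identity behind Lemma~\ref{lem:trans} is the usual transport equation for the Wigner distribution, written in physical space. It plays the role that the Morawetz multiplier has in \cite{DK20}.

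Lemma~\ref{lem:lattice} is a simple instance of the clustering of lattice points near a circle, which goes back to Jarn\'{\i}k \cite{Jar26} and Connes \cite{Con76}; see \cite{BZ25} for its use in observability. A contradiction between damping and the equidistribution of $|u_n|^2$ also appears in \cite{Den26}. In Part~IV, the removal of frequencies by averages of translations is modelled on the method of Haraux \cite{Har89}; see also \cite{Kom92}.

What we add is the estimate of Lemma~\ref{lem:trans} for short translations, and the two ways of concluding from it. The following questions remain.
\begin{enumerate}
\item Does Theorem~\ref{th:2d} hold with $\delta=\eps/(1+2\eps)$?
\item Can $N$ in Theorem~\ref{th:d} be chosen to depend only on $d$?
\end{enumerate}

\part{From resolvent estimates to stabilization}

\section{Proof of Proposition~\ref{prop:crit}}

This section contains nothing new; compare \cite[Proposition 2.4]{AL12} and \cite[Section 7]{Den26}. It is included so that, apart from textbook facts, the only result we quote is the following.

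\begin{theorem}[Borichev--Tomilov {\cite[Theorem 2.4]{BT10}}]\label{th:BT}
Let $\A$ generate a bounded $C_0$-semigroup on a Hilbert space, and have no spectrum on $i\R$. If $\gamma>0$ and $\|(is-\A)^{-1}\|=O(|s|^\gamma)$ as $|s|\to\infty$, then $\|e^{t\A}\A^{-1}\|=O(t^{-1/\gamma})$ as $t\to+\infty$.
\end{theorem}

\begin{proof}[Proof of Proposition~\ref{prop:crit}]
The hypothesis means that $\|u\|\le Cs^\delta\|P(is)u\|$ for all $u\in H^2$ and all large $s>0$. By complex conjugation, the same bound holds for $P(-is)=P(is)^*$. Hence both operators are invertible, and \eqref{eq:res} holds.

Equip $\cH=(H^1/\C)\times L^2$ with the norm $(\|\nabla v_0\|^2+\|v_1\|^2)^{1/2}$, and set
\[
\A(v_0,v_1)=(v_1,\Delta v_0-bv_1),\qquad D(\A)=(H^2/\C)\times H^1 .
\]
This operator is a bounded dissipative perturbation of a skew-adjoint operator with compact resolvent. So it has compact resolvent and generates a contraction semigroup, which solves \eqref{eq:wave} modulo constants.

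Suppose that $\A V=isV$, with $V=(v_0,v_1)$ and $s\in\R$. Then $\|\sqrt b\,v_1\|^2=-\Re(\A V,V)_{\cH}=0$, and therefore $-\Delta v_1=s^2v_1$. Thus $v_1$ is a trigonometric polynomial vanishing on an open set. It follows that $v_1=0$, then $\Delta v_0=0$, and $V=0$. Hence $\A$ has no spectrum on $i\R$.

Now let $|s|$ be large and $(is-\A)(v_0,v_1)=G=(g_0,g_1)$. Choose the representative $g_0$ of mean zero, so that $\|g_0\|\le\|G\|_\cH$, and the representative $v_0$ for which
\begin{equation}\label{eq:sys}
isv_0=v_1+g_0,\qquad -\Delta v_0=g_1-(is+b)v_1 .
\end{equation}
Eliminating $v_0$ gives $P(is)v_1=isg_1+\Delta g_0$ in $H^{-1}$. The function $w=P(-is)^{-1}v_1$ satisfies $\|w\|\le C|s|^\delta\|v_1\|$ and
\[
\|\nabla w\|^2=s^2\|w\|^2+\Re(v_1,w)\le C|s|^{2+2\delta}\|v_1\|^2.
\]
Consequently,
\[
\|v_1\|^2=(v_1,P(-is)w)=is(g_1,w)-(\nabla g_0,\nabla w)\le C|s|^{1+\delta}\|G\|_\cH\|v_1\| .
\]
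Pairing the second equation of \eqref{eq:sys} with $v_0$, and using the first, we also get
\[
\|\nabla v_0\|^2\le\big(\|g_1\|+C|s|\|v_1\|\big)\,|s|^{-1}\big(\|v_1\|+\|g_0\|\big)\le C\big(\|v_1\|+\|G\|_\cH\big)^2 .
\]
Thus $\|(is-\A)^{-1}\|=O(|s|^{1+\delta})$. Theorem~\ref{th:BT} now gives
\[
\|e^{t\A}(u_0,u_1)\|_\cH\le Ct^{-1/(1+\delta)}\|\A(u_0,u_1)\|_\cH
\]
for large $t$. For the remaining $t>0$ this follows from the boundedness of $\A^{-1}$.
\end{proof}

\part{Proof of Theorem~\ref{th:2d}: the two-dimensional torus}

By Proposition~\ref{prop:crit}, it suffices to derive a contradiction from \eqref{eq:qm}. We drop the index $n$ and write
\begin{equation}\label{eq:eq}
(\Delta+s^2)u=isbu-f,\qquad \|u\|=1,\qquad \|f\|=o(s^{-\delta}).
\end{equation}
All limits are taken along the sequence. We set $e_k(x)=e^{ik\cdot x}$, $\hat u(k)=(u,e_k)$ and $\tau_zu=u(\cdot+z)$. We also fix $\phi\in C_c^\infty(\omega)$ with $\phi\ge0$ and $\hat\phi(0)=1$, where $\omega$ is an open set with $\inf_\omega b>0$. Then
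\begin{equation}\label{eq:phi}
\phi+\phi^2\le Cb .
\end{equation}
The damping forces $(\phi u,u)\to0$. We shall prove that $(\phi u,u)\to1$.

\section{Short translations of a quasimode}

This section is valid for every $d\ge1$ and every $\delta>0$. Define the length $r\to0$ by
\begin{equation}\label{eq:r}
r^{1/\eps}=s^{-1-\delta}.
\end{equation}
Pairing \eqref{eq:eq} with $u$ and taking imaginary parts gives $s\|\sqrt b\,u\|^2=\Im(f,u)$. Moreover, \eqref{eq:H} gives
\[
\|\sqrt b\,\tau_zu\|^2=\int b(x-z)|u(x)|^2\,dx\le K\big(\|\sqrt b\,u\|^2+|z|^{1/\eps}\big).
\]
Hence, for every fixed $R>0$,
\begin{equation}\label{eq:damp}
\|\sqrt b\,u\|^2=o(s^{-1-\delta}),\qquad \sup_{|z|\le Rr}\|\sqrt b\,\tau_zu\|^2=O(s^{-1-\delta}).
\end{equation}

\begin{lemma}\label{lem:trans}
Fix $R>0$, $m\in\Z^d\setminus\{0\}$, and a smooth function of the form $a=\sum_{j\in\Z\setminus\{0\}}a_je_{jm}$. Then, uniformly for $|z|,|z'|\le Rr$ and $0\le t\le r$,
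\[
(a\,\tau_{z+tm}u,\tau_{z'-tm}u)=(a\,\tau_zu,\tau_{z'}u)+o(rs^{-\delta}).
\]
\end{lemma}

\begin{proof}
The smooth function $\psi=\sum_{j\ne0}(ij)^{-1}a_je_{jm}$ satisfies $\nabla\psi=a\,m$. Put $U=\tau_{z+tm}u$ and $V=\tau_{z'-tm}u$. Green's formula gives
\begin{align*}
\frac{d}{dt}\int a\,U\overline V
&=\int\nabla\psi\cdot\big(\overline V\,\nabla U-U\,\nabla\overline V\big)\\
&=\int\psi\,\big(U\,(\Delta+s^2)\overline V-\overline V\,(\Delta+s^2)U\big).
\end{align*}
Let $w=z'-z-2tm$, so that $|w|=O(r)$. After a change of variables, each of the two terms on the right is at most $\|\psi\|_\infty$ times
\[
\int|isbu-f|\,|\tau_{\pm w}u|\le s\,\|\sqrt b\,u\|\,\|\sqrt b\,\tau_{\pm w}u\|+\|f\|=o(s^{-\delta}),
\]
by \eqref{eq:eq} and \eqref{eq:damp}. It remains to integrate in $t$.
\end{proof}

\section{Lattice points in an annulus}

In the rest of this part, $d=2$ and $\delta=\eps/(1-\eps)<1/3$. With this choice, \eqref{eq:r} reads $r=s^{-\delta}$, and the error in Lemma~\ref{lem:trans} is $o(r^2)$. Set
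\[
L=s^{(1+3\delta)/2},\qquad M=s^{(1-3\delta)/4},\qquad \Gamma=\big\{k\in\Z^2:\ \big||k|^2-s^2\big|\le L\big\}.
\]
Then $M$ is a positive power of $s$, $M^2\le L$, and $LM=o(s)$.

Let $\Pi$ be the orthogonal projection onto the frequencies in $\Gamma$. By \eqref{eq:eq} and \eqref{eq:damp}, $\|(\Delta+s^2)u\|=o(s^{(1-\delta)/2})$. Therefore
\begin{equation}\label{eq:ann}
\|u-\Pi u\|\le L^{-1}\|(\Delta+s^2)u\|=o(r^2).
\end{equation}

Fix a vector $m\in\Z^2$ with coprime coordinates. Let
\[
\Sigma=\{k\in\Gamma:\ |m\cdot k|\le2L\},
\]
and let $Q$ be the orthogonal projection onto the frequencies in $\Sigma$.

\begin{lemma}\label{lem:lattice}
For $s$ large enough, depending on $m$, and all $k,k'\in\Gamma$ with $0<|k-k'|\le M$, we have
\[
k\in\Sigma\iff k-k'\in\Z m .
\]
\end{lemma}

\begin{proof}
Let $n=k-k'$. Since $2n\cdot k=|k|^2-|k'|^2+|n|^2$, we have $|n\cdot k|\le2L$. If $n\in\Z m$, then $|m\cdot k|\le|n\cdot k|$, so $k\in\Sigma$.

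If $n\notin\Z m$, then $\det(m,n)$ is a nonzero integer, and Cramer's rule gives
\[
|k|\le|n|\,|m\cdot k|+|m|\,|n\cdot k| .
\]
For $k\in\Sigma$, the right-hand side would be at most $2L(M+|m|)=o(s)$. This is impossible, because $|k|^2\ge s^2-L$.
\end{proof}

\begin{lemma}\label{lem:op}
Let $a=\sum_{j\ne0}\hat\phi(jm)e_{jm}$, and regard $\phi$ and $a$ as multiplication operators. Then
\[
\|Q\phi\Pi-Q-\Pi a\Pi\|_{L^2\to L^2}=o(r^2).
\]
\end{lemma}

\begin{proof}
Consider the matrix of this operator in the basis $(e_k)$. Its diagonal vanishes, because $\hat\phi(0)=1$ and $\hat a(0)=0$. For $k\ne k'$, its $(k,k')$ entry is
\[
\one_\Gamma(k)\,\one_\Gamma(k')\,\hat\phi(k-k')\,\big(\one_\Sigma(k)-\one_{\Z m}(k-k')\big).
\]
By Lemma~\ref{lem:lattice}, this is zero when $|k-k'|\le M$. By Young's inequality, the norm is therefore at most $\sum_{|n|>M}|\hat\phi(n)|$. Since $\phi$ is smooth, this sum decays faster than any power of $s$.
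\end{proof}

\section{The quasimodes equidistribute. End of the proof}

\begin{proposition}\label{prop:mass}
The set $\Sigma^*=\{k\in\Sigma:\ m\cdot k\ne0\}$ satisfies $\sum_{k\in\Sigma^*}|\hat u(k)|^2\to0$.
\end{proposition}

\begin{proof}
For $0\le t\le r$, put $U=\tau_{tm}u$ and $V=\tau_{-tm}u$. All the errors below are uniform in $t$. As $\Pi$ commutes with translations, \eqref{eq:ann} holds for $U$ and for $V$. Together with \eqref{eq:phi} and \eqref{eq:damp}, this gives
\[
\|\phi\Pi U\|\le C\|\sqrt b\,U\|+o(r^2)=O(s^{-(1+\delta)/2})+o(r^2)=o(r^2),
\]
where the last step uses $\delta<1/3$. Lemma~\ref{lem:op} and \eqref{eq:ann} then yield
\[
(QU,V)+(aU,V)=o(r^2).
\]
Subtract this relation from the same relation at $t=0$. By Lemma~\ref{lem:trans} with $z=z'=0$, the terms containing $a$ cancel up to $o(r^2)$. Since $(QU,V)=\sum_{k\in\Sigma}|\hat u(k)|^2e^{2it\,m\cdot k}$, taking real parts leaves
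\begin{equation}\label{eq:cos}
\sum_{k\in\Sigma}|\hat u(k)|^2\big(1-\cos(2t\,m\cdot k)\big)=o(r^2).
\end{equation}
There is an absolute constant $c>0$ such that, for every nonzero integer $p$,
\[
\frac1r\int_0^r(1-\cos2tp)\,dt=1-\frac{\sin 2rp}{2rp}\ge c\min(1,r^2p^2)\ge cr^2 .
\]
Averaging \eqref{eq:cos} over $t\in[0,r]$ proves the proposition.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{th:2d}]
Fix $n\in\Z^2\setminus\{0\}$. Write $n=jm$, where $j\in\Z$ and $m$ has coprime coordinates, and define $\Sigma$ and $\Sigma^*$ with this $m$. By \eqref{eq:ann},
\[
(e_nu,u)=\sum_{k:\ k,\,k+n\in\Gamma}\hat u(k)\,\overline{\hat u(k+n)}+o(1).
\]
For large $s$, Lemma~\ref{lem:lattice} shows that in each term both $k$ and $k+n$ belong to $\Sigma$. Since $m\cdot n\ne0$, at least one of them belongs to $\Sigma^*$. By the Cauchy--Schwarz inequality and Proposition~\ref{prop:mass},
\[
|(e_nu,u)|\le2\Big(\sum_{k\in\Sigma^*}|\hat u(k)|^2\Big)^{1/2}+o(1)\longrightarrow0 .
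\]
This holds for every $n\ne0$, so dominated convergence gives
\[
(\phi u,u)=\sum_{n\in\Z^2}\hat\phi(n)\,(e_nu,u)\longrightarrow\hat\phi(0)=1 .
\]
On the other hand, $(\phi u,u)\le C\|\sqrt b\,u\|^2\to0$ by \eqref{eq:phi} and \eqref{eq:damp}. This contradiction proves the theorem.
\end{proof}

\part{Proof of Theorem~\ref{th:d}: tori of any dimension}

\section{Removing the resonant hyperplanes one at a time}

Choose $\phi\in C_c^\infty(\omega)$ as in Part~III. The smooth function $2(1-\phi)$ has mean zero. We approximate it uniformly, to within $1$, by a symmetric partial sum $q$ of its Fourier series. This gives a finite nonempty set $S\subset\Z^d\setminus\{0\}$, depending only on $\omega$, and a real trigonometric polynomial
\begin{equation}\label{eq:q}
q=\sum_{m\in S}q_me_m\qquad\text{such that}\qquad 1\le q+2\phi .
\end{equation}
Set $N=2|S|-1$, and let $\eps$, $b$ and $\delta$ be as in Theorem~\ref{th:d}. Suppose that \eqref{eq:eq} holds, and define $r$ by \eqref{eq:r}. Then $r^N=s^{-\delta}$, so the error in Lemma~\ref{lem:trans} is $o(r^{2|S|})$.

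For $m\in S$, let
\[
H_m=\frac1r\int_0^r\big(1-e^{it|m|^2}\tau_{2tm}\big)\,dt .
\]
This is the Fourier multiplier with symbol $h(rp_m(k))$, where
\[
p_m(k)=|m|^2+2m\cdot k\in\Z,\qquad h(\theta)=1-\int_0^1e^{i\sigma\theta}\,d\sigma .
\]
The function $h$ vanishes only at $0$, to first order, and tends to $1$ at infinity. Hence $|h(\theta)|\ge c\min(1,|\theta|)$, and
\begin{equation}\label{eq:h}
|h(rp_m(k))|\ge cr\qquad\text{whenever }p_m(k)\ne0 .
\end{equation}
For $J\subset S$, put $v_J=\big(\prod_{m\in J}H_m\big)u$, with $v_\emptyset=u$. Each $v_J$ has the form $\int\tau_zu\,d\mu_J(z)$, where the complex measure $\mu_J$ has total variation at most $2^{|S|}$ and is supported in $|z|\le2r\sum_{m\in S}|m|$.

\begin{lemma}\label{lem:alt}
Let $J\subset S$ and $m\in S$.
\begin{enumerate}
\item If $m\in J$, then $(e_mv_J,v_J)=o(r^{2|S|})$.
\item If $m\notin J$, then $|(e_mv_J,v_J)|\le Cr^{-1}\|v_J\|\,\|v_{J\cup\{m\}}\|$.
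\end{enumerate}
\end{lemma}

\begin{proof}
If $m\in J$, write $v_J=H_mv'$ with $v'=v_{J\setminus\{m\}}$. A change of variables gives
\[
(e_mv_J,v_J)=\frac1r\int_0^r\big[(e_mv',v_J)-(e_m\tau_{tm}v',\tau_{-tm}v_J)\big]\,dt .
\]
We apply Lemma~\ref{lem:trans} with $a=e_m$, and integrate it in $z$ and $z'$ against $\mu_{J\setminus\{m\}}$ and $\overline{\mu_J}$. This shows that the bracket is $o(r^{2|S|})$, uniformly in $t$.

If $m\notin J$, write $(e_mv_J,v_J)=\sum_k\hat v_J(k)\overline{\hat v_J(k+m)}$. The integers $p_m(k)$ and $p_m(k+m)$ differ by $2|m|^2$, so they cannot both vanish. By the Cauchy--Schwarz inequality and \eqref{eq:h},
\[
|(e_mv_J,v_J)|\le2\|v_J\|\Big(\sum_{p_m(k)\ne0}|\hat v_J(k)|^2\Big)^{1/2}\le Cr^{-1}\|v_J\|\,\|H_mv_J\| .\qedhere
\]
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{th:d}]
By \eqref{eq:phi}, \eqref{eq:damp} and Minkowski's inequality, $(\phi v_J,v_J)=O(r^{1/\eps})$. This is $o(r^{2|S|})$, because $1/\eps>N+1=2|S|$. Combining \eqref{eq:q} with Lemma~\ref{lem:alt}, we find
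\[
\|v_J\|^2\le(qv_J,v_J)+2(\phi v_J,v_J)\le o(r^{2|S|})+Cr^{-1}\|v_J\|\sum_{m\in S\setminus J}\|v_{J\cup\{m\}}\| ,
\]
and therefore
\[
\|v_J\|\le o(r^{|S|})+Cr^{-1}\sum_{m\in S\setminus J}\|v_{J\cup\{m\}}\| .
\]
Descending induction on $|J|$, starting from $J=S$, gives $\|v_J\|=o(r^{|J|})$ for every $J\subset S$. For $J=\emptyset$ this contradicts $\|u\|=1$. Proposition~\ref{prop:crit} completes the proof.
\end{proof}

\end{document}
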